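\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\title{\textbf{The General Localized Solution of the\\ Ultradiscrete Mixed Soliton Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem of the ultradiscrete mixed soliton equation of Nagai and Shinzawa for arbitrary real localized data. After finitely many time steps, every solution is exactly a sum of right-moving solitons, left-moving solitons, a wave of velocity one and a static wave. We determine which sums occur. The left-moving solitons carry a phase of period two, which is absent from the known solutions of this equation. The soliton amplitudes are the same in the past and in the future. Two B\"acklund transformations, computed by shortest paths, extract the solitons from the initial data and reconstruct the solution at any time.
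\end{abstract}

\section{Introduction}
A basic question about a soliton equation is whether its explicit solutions describe all initial states. For the Box-Ball system \cite{TS,TTMS} they do, since every state with finitely many balls is a soliton solution of the ultradiscrete KdV equation \cite{MIT}. With real values that equation also has background waves \cite{Hirota}. Its initial value problem was solved by removing the solitons one at a time and restoring them afterwards \cite{Willox,NGW}.

Nagai and Shinzawa \cite{NS} reduced the discrete BKP equation to the ultradiscrete equation
\begin{equation}\label{eq}
F^{m+1}_{n+1}+F^{m-1}_n=\max\bigl(F^m_n+F^m_{n+1},\ F^{m+1}_n+F^{m-1}_{n+1}-\delta_1,\ F^m_{n+2}+F^m_{n-1}-\delta_2\bigr),
\end{equation}
where $m$ is time, $n$ is space and $0<\delta_1<\delta_2$. Without the last term it is the ultradiscrete KdV equation. They constructed solutions in which $N$ solitons of one type interact with $M$ solitons of another. These are maxima of $2^{N+M}$ affine functions, and they do not cover general initial data.

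Here we determine all localized solutions of (\ref{eq}). Write $x_+=\max(0,x)$. We prove that, for all sufficiently large $m$, each of them equals
\begin{equation}\label{sum}
\sum_{i=1}^{N}(\delta_1n-\Omega_im+C_i)_+
+\sum_{i=N+1}^{N+M}\bigl(-P_in-Q_im+C_i+(-1)^{n-m}c_i\bigr)_+
+g(n-m)+h(n),
\end{equation}
where $\Omega_i>\delta_1$, $Q_i=P_i-\delta_2>0$ and $|c_i|\le Q_i/2$. The data may have any signs and sizes, and amplitudes may coincide. We also characterize the sums that occur and give a formula valid at every time. The parameters $c_i$ are needed even for an initial state with a single nonempty box.

The scheme of removing and restoring solitons is that of \cite{Willox,NGW}. The use of optimal paths as ultradiscrete bound states is due to Sergeev \cite{Sergeev}, again for the KdV case. Our B\"acklund relations are limits of the linear problem of the discrete BKP equation \cite{Miwa,Shinzawa}. Periodic phases were found by Nakamura for the ultradiscrete hungry Lotka--Volterra equation \cite{Nakamura}; see also \cite{NOH}.

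Section 2 sets up the initial value problem, and Section 3 studies the sums (\ref{sum}). Section 4 introduces the B\"acklund transformations, which are used in Section 5 to remove the solitons. The main result is Theorem \ref{main} in Section 6. Section 7 contains concluding remarks.

\section{Localized Solutions}
A \emph{vacuum} is a linear combination of $1$, $m$, $n$, $(-1)^n$ and $(-1)^{n-m}$. A solution $F:\mathbb Z^2\to\mathbb R$ of (\ref{eq}) is \emph{localized} if there are vacua $\gamma_-$, $\gamma_+$ such that each row $F^m$ agrees with $\gamma_-$ for $n\ll0$ and with $\gamma_+$ for $n\gg0$. We call these two ranges the \emph{tails}.

Put $\Sigma=F^m_n+F^m_{n+1}$ and define
\begin{equation}\label{local}
\begin{aligned}
W^m_n&=F^{m+1}_{n+1}+F^{m-1}_n-\Sigma,&
T^m_n&=F^{m+1}_{n-1}+F^{m-1}_{n+2}-\Sigma-2\delta_1-\delta_2,\\
S^m_n&=F^{m+1}_n+F^{m-1}_{n+1}-\Sigma-\delta_1,\quad&
K^m_n&=F^{m+1}_{n+2}+F^{m-1}_{n-1}-\Sigma+\delta_1-\delta_2,\\
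Y^m_n&=F^m_{n+2}+F^m_{n-1}-\Sigma-\delta_2.
\end{aligned}
\end{equation}
Omitted indices are $m$ and $n$. Equation (\ref{eq}) reads $W=\max(0,S,Y)$. Adding a vacuum to $F$ changes none of the five quantities. A site $(m,n)$ is \emph{quiet} if they take the same values there as for $F=0$. The \emph{reflection} $F^m_n\mapsto F^{-m}_{1-n}$ exchanges their values at $(m,n)$ and $(-m,-n)$, so it preserves (\ref{eq}). Substitution gives the identities
\begin{align}
&T_n=S_{n-1}+S_{n+1}+Y_n-W_n,\qquad K_n+S_n=W_{n-1}+W_{n+1}+Y_n,\label{id1}\\
&S^{m+1}_n-W^{m+1}_{n-1}=S^m_{n-1}-W^m_n=S^m_{n-2}+(Y-W)^m_{n-1}-Y^{m+1}_{n-1},\label{id2}\\
&K^{m+1}_n-W^{m+1}_{n+1}=K^m_n-W^m_{n-1}=K^m_{n+1}+(Y-W)^m_n-Y^{m+1}_{n+1}.\label{id3}
\end{align}

\begin{proposition}\label{ivp}
Any two rows $F^{m-1}$, $F^m$ that agree with vacua $\gamma_\pm$ in the tails extend to a unique localized solution.
\end{proposition}
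\pf The quantities $S_n-W_{n-1}$ and $Y_n$ involve only the given rows, and they equal $-\delta_1$ and $-\delta_2$ for large $|n|$. So (\ref{eq}) is a recursion from $W_{n-1}$ to $W_n$. It has exactly one solution vanishing for $n\ll0$, and this solution also vanishes for $n\gg0$. It determines a row $F^{m+1}$ with tails $\gamma_\pm$. Repeat this step, and use the reflection for earlier times.\qed

This covers all initial states in which the variables $U^m_n=F^m_{n+1}+F^{m+1}_n-F^m_n-F^{m+1}_{n+1}$ and $X^m_n=F^m_{n+1}+F^m_{n-1}-2F^m_n$ of \cite{NS} have finite support. From now on all solutions are localized. We call $F$ \emph{slow} if $S\le0$ everywhere, and a \emph{core} if in addition $K\le\delta_1$ everywhere.

\begin{proposition}\label{cone}
\begin{enumerate}
\item If $S^m_n\le0$ for $n\le a$, then $S^{m+1}_n\le0$ for $n\le a+1$. In particular, $F$ is slow if $S\le0$ on one row.
\item If $F$ is slow, then $W=Y_+$, $Y\le K+S$ and
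\[
S^{m+1}_n\le\max(S^m_{n-1},S^m_{n-2}),\qquad K^{m+1}_n\le\max(K^m_n,K^m_{n+1}).
\]
\end{enumerate}
\end{proposition}
\pf Always $W\ge0$, $W\ge Y$, and $W$ equals $S_+$ or $Y$. Hence (\ref{id2}) gives
\[
S^{m+1}_n\le\max\bigl(S^m_{n-1}+(S^{m+1}_{n-1})_+,\ S^m_{n-2}\bigr).
\]
Induction on $n$ from the left tail proves the first part, with the reflection used for earlier times. For slow $F$ the second part follows from this inequality, (\ref{id1}) and (\ref{id3}).\qed

\begin{proposition}\label{core}
Let $F$ be a core whose sites $(0,n)$ are quiet for $n\le a$ and for $n\ge b$, where $a<b$. Then $F$ has the form $g(n-m)+h(n)$ for $m\ge b-a$. It has such a form also for $m\le a-b$.
\end{proposition}
\pf Let $m\ge0$. By Proposition \ref{cone}, $S\le-\delta_1$ for $n\le a+m$, and $K<0$ for $n\ge b$. In both ranges $Y\le K+S\le0$. Thus $W=0$ for $m\ge b-a$, which says that $F^{m+1}_{n+1}-F^m_n$ is independent of $m$. Write this difference as $h(n+1)-h(n)$. Then $F-h$ depends only on $n-m$. The last statement follows by reflection.\qed

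\section{Soliton Solutions with Periodic Phases}
\subsection{One Soliton}
A \emph{phase} of type R or L is a vacuum of the form
\[
\begin{aligned}
\text{R:}\quad&\theta^m_n=\delta_1n-\Omega m+C,&&\Omega>\delta_1,\\
\text{L:}\quad&\theta^m_n=-Pn-Qm+C+(-1)^{n-m}c,&&Q>0,\quad P=Q+\delta_2,\quad |c|\le Q/2.
\end{aligned}
\]
We call $\theta_+$ a \emph{soliton}. Its \emph{amplitude} is $\Omega$ or $Q$, and its \emph{velocity} is $\Omega/\delta_1>1$ or $-Q/P\in(-1,0)$. The velocity determines the type and the amplitude. A phase of type L is nonincreasing in both $m$ and $n$. We abbreviate
\[
E=\Omega-\delta_1,\qquad \kappa=2Q+\delta_1.
\]

Let $\vartheta=(\theta^m_n+\theta^m_{n+1})/2$. On each pair of points in (\ref{local}), $\theta$ takes values $\vartheta\pm\alpha$, and $(\vartheta+\alpha)_++(\vartheta-\alpha)_+=\vartheta+\max(|\vartheta|,|\alpha|)$. Thus adding $\theta_+$ to $F$ contributes
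\[
\max(|\vartheta|,|\alpha_J|)-\max(|\vartheta|,\alpha_\Sigma)
\]
to the quantity $J$. With $s=(-1)^{n-m}c$, the values we need are
\[
\begin{array}{c|ccccc}
&\alpha_\Sigma&\alpha_W&\alpha_S&\alpha_Y&\alpha_K\\\hline
\text{R}&\delta_1/2&\Omega-\delta_1/2&\Omega+\delta_1/2&3\delta_1/2&\Omega-3\delta_1/2\\
\text{L}&P/2+s&P/2+Q-s&P/2-Q-s&3P/2-s&3P/2+Q+s
\end{array}
\]
We note two consequences.
\begin{itemize}
\item A soliton of type R contributes a nonnegative amount to $S$, equal to $\Omega$ where $\theta^m_n\le0\le\theta^m_{n+1}$.
\item A soliton of type L contributes a nonnegative amount to $K$, equal to $P+Q$ where $\theta^m_n\ge0\ge\theta^m_{n+1}$.
\end{itemize}
Added to the quiet values, these two amounts give $S=E$ and $K=\kappa$.

\subsection{Sums of Solitons and Waves}
Put $\Delta g(x)=g(x+2)+g(x-1)-g(x)-g(x+1)$.

\begin{proposition}\label{admissible}
The sum (\ref{sum}) agrees with a localized solution for all large $m$ if and only if the following hold.
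\begin{itemize}
\item[(a)] $\Delta g$ and $\Delta h$ have finite support, $\Delta g\le\delta_1$ and $\Delta h\le\delta_2$.
\item[(b)] Any two solitons of the same velocity satisfy $|C_i-C_j|\ge2\Omega$ for type R, and $|C_i-C_j|\ge2P+Q+|c_i+c_j|$ for type L.
\end{itemize}
\end{proposition}
\pf The term $g+h$ contributes $0$, $\Delta g$, $\Delta g+\Delta h$, $\Delta h$ to $W$, $S$, $Y$, $K$. The kernel of $\Delta$ is spanned by $1$, $x$, $(-1)^x$. Hence the tails are vacua exactly when $\Delta g$ and $\Delta h$ have finite support. For large $m$, terms of different velocities then contribute at disjoint sets of sites, and we may test (\ref{eq}) on each velocity separately. The velocities $1$ and $0$ give the inequalities in (a).

Consider the solitons of one velocity. For type R, let $t_i\ge0$ be their contributions to $S$, and put $\delta=\delta_1$. Their contributions to $Y$ are at most $t_i$. For type L, let $t_i\ge0$ be their contributions to $Y$, and put $\delta=\delta_2$. Their contributions to $S$ are nonpositive. In both cases the contributions to $W$ are $(t_i-\delta)_+$. So (\ref{eq}) becomes $\sum(t_i-\delta)_+=(\sum t_i-\delta)_+$, or equivalently
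\begin{equation}\label{pack}
\sum_i\min(t_i,\delta)\le\delta.
\end{equation}

By the table, $\min(t_i,\delta)$ is the length of the intersection of two intervals. One is the cell of length $\delta$ centred at $\vartheta_i-C_i$, which does not depend on $i$. The other, $I_i$, has centre $-C_i$ and radius $\Omega$ for type R, or $P+Q/2-s_i$ for type L. The cells tile the real line as we move along a row for type R, and along a line $n+m=\text{const}$ for type L. On the latter line $s_i$ is constant.

If the $I_i$ have disjoint interiors, (\ref{pack}) holds. Suppose two of them overlap in some cell. Both are longer than $2\delta$, so either together they cover that cell, or both cover the same adjacent cell. In either case (\ref{pack}) fails. Disjointness, for both parities of $n-m$, is condition (b). Proposition \ref{ivp} extends the sum to a solution for all times.\qed

\section{B\"acklund Transformations}
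For two solutions $F$, $H$ we consider the relations of type R,
\begin{align}
H^{m+1}_{n+1}+F^{m-1}_n&=\max(H^m_n+F^m_{n+1},\ H^{m+1}_n+F^{m-1}_{n+1}-\delta_1,\ H^m_{n-1}+F^m_{n+2}-\delta_2),\tag{R1}\\
H^m_n+F^m_{n+1}&=\max(H^m_{n+1}+F^m_n,\ H^{m+1}_n+F^{m-1}_{n+1}-\Omega,\notag\\
&\hspace{40mm}H^{m+1}_{n-1}+F^{m-1}_{n+2}-\Omega-\delta_1-\delta_2),\tag{R2}\\
H^{m+1}_{n+1}+F^m_n&=\max(H^m_n+F^{m+1}_{n+1},\ H^{m+1}_{n-1}+F^m_{n+2}-\Omega-\delta_2,\notag\\
&\hspace{40mm}H^{m+2}_n+F^{m-1}_{n+1}-\Omega-\delta_1),\tag{R3}
\end{align}
and those of type L,
\begin{align}
H^{m+1}_{n+1}+F^{m-1}_n&=\max(H^m_{n+1}+F^m_n,\ H^{m+1}_n+F^{m-1}_{n+1}-\delta_1,\ H^m_{n+2}+F^m_{n-1}-\delta_2),\tag{L1}\\
H^m_{n+1}+F^m_n&=\max(H^m_n+F^m_{n+1},\ H^{m+1}_{n+1}+F^{m-1}_n-\kappa,\ H^{m+1}_{n+2}+F^{m-1}_{n-1}-P-Q),\tag{L2}\\
H^m_{n+1}+F^{m+1}_n&=\max(H^{m+1}_n+F^m_{n+1},\ H^{m+2}_{n+1}+F^{m-1}_n-\kappa,\ H^{m+1}_{n+2}+F^m_{n-1}-P-Q).\tag{L3}
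\end{align}
They are unchanged when the same vacuum is added to $F$ and $H$. By substitution, they hold for $F=H=0$, and for $F=0$, $H=-\theta$ with $\theta$ a phase of the given type and amplitude.

\begin{proposition}\label{persist}
Fix a type and an amplitude. Suppose that in each tail $F-H$ is zero or a phase of this type and amplitude. If the first two relations hold for one $m$ and all $n$, then all three hold everywhere.
\end{proposition}
\pf Define
\[
\mathcal F(p,q,r)=F^{q+r}_{p-q+r}+\tfrac12(\delta_1+\delta_2)pq+\tfrac12(\delta_2-\delta_1)(q-p)r,
\]
and define $\mathcal H$ from $H$ in the same way. Number the coordinates and choose $\mu$ as follows:
\[
\begin{aligned}
\text{R:}\quad&(x_1,x_2,x_3)=(p,q,r),&\mu&=-\Omega-(\delta_1+\delta_2)/2,\\
\text{L:}\quad&(x_1,x_2,x_3)=(q,r,p),&\mu&=-\kappa-(\delta_2-\delta_1)/2.
\end{aligned}
\]
Put $\mathcal G(x)=\mathcal H(x+e_2)+\mu x_2$. By (\ref{eq}), both $\mathcal F$ and $\mathcal G$ satisfy the ultradiscrete form of (\ref{cube}) in the Appendix. The ultradiscrete forms of the face relations (\ref{faces}), with $(\mathcal F,\mathcal G)$ in place of $(\tau,\sigma)$, are (R1), (R2), (R3) for type R and (L1), (L3), (L2) for type L. In both cases the first two relations belong to the $pq$- and $pr$-faces, and the third to the $qr$-faces. At time $m$ these faces are based on the level $q+r=m-1$.

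By Proposition \ref{consistency}, the relations on the three faces at the base point of a cube imply those on the opposite faces. The third relation holds in the left tail. Passing from cube to cube in the $p$-direction, we obtain it for all $n$ at time $m$, and we obtain the first two relations at time $m+1$. This proves the claim for later times. For earlier times, reflect $F$ and $H$ and interchange them, which preserves the hypotheses and all the relations.\qed

The \emph{outer} side is the right for type R and the left for type L. The other side is the \emph{inner} side. We call $(F,H)$ a \emph{pair} with phase $\theta$ if the relations hold everywhere and $Z=F-H$ equals $0$ in the inner tail and $\theta$ in the outer tail.

The first two relations can be written as equations for $Z$ in two ways. With the quantities (\ref{local}) of $F$ they read
\begin{equation}\label{min}
\begin{aligned}
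\text{R:}\quad Z^{m+1}_{n+1}&=W+\min(Z^m_n,\ Z^{m+1}_n-S,\ Z^m_{n-1}-Y),\\
Z^m_n&=\min(Z^m_{n+1},\ Z^{m+1}_n+E-S,\ Z^{m+1}_{n-1}+E-T),\\
\text{L:}\quad Z^{m+1}_{n+1}&=W+\min(Z^m_{n+1},\ Z^{m+1}_n-S,\ Z^m_{n+2}-Y),\\
Z^m_{n+1}&=\min(Z^m_n,\ Z^{m+1}_{n+1}+\kappa-W,\ Z^{m+1}_{n+2}+\kappa-K).
\end{aligned}
\end{equation}
With those of $H$, marked by a tilde, they read
\begin{equation}\label{max}
\begin{aligned}
\text{R:}\quad Z^{m-1}_n&=\max(Z^m_{n+1},\ Z^{m-1}_{n+1}+\tilde S,\ Z^m_{n+2}+\tilde Y)-\tilde W,\\
Z^m_{n+1}&=\max(Z^m_n,\ Z^{m-1}_{n+1}+\tilde S-E,\ Z^{m-1}_{n+2}+\tilde T-E),\\
\text{L:}\quad Z^{m-1}_n&=\max(Z^m_n,\ Z^{m-1}_{n+1}+\tilde S,\ Z^m_{n-1}+\tilde Y)-\tilde W,\\
Z^m_n&=\max(Z^m_{n+1},\ Z^{m-1}_n+\tilde W-\kappa,\ Z^{m-1}_{n-1}+\tilde K-\kappa).
\end{aligned}
\end{equation}
For a pair, $Z$ is therefore nondecreasing towards the outer side on every row, and $Z\ge0$. It follows from (\ref{local}) that
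\begin{equation}\label{compare}
Z^m_n=Z^m_{n+1}=0\quad\Longrightarrow\quad\tilde S^m_n\le S^m_n,\quad\tilde K^m_n\le K^m_n.
\end{equation}

Each equation has the form $Z(x)=\min_y(Z(y)+d_{xy})$ or $Z(x)=\max_y(Z(y)-d_{xy})$. For each term we draw an edge $x\to y$ of \emph{cost} $d_{xy}$. Then (\ref{min}) defines a graph $\Gamma_m(F)$ on the rows $m$, $m+1$, and (\ref{max}) defines a graph $\Gamma^*_m(H)$ on the rows $m-1$, $m$. An edge is \emph{tight} for $Z$ if its term attains the minimum or maximum. A tight edge leaves every vertex, and a tight cycle has total cost zero.

\section{Removal of Solitons}
Suppose $F$ is not a core. We choose a type and an amplitude as follows.
\begin{itemize}
\item If $F$ is not slow, take type R and $E=\max_n\max(S^m_n,T^m_n)>0$.
\item If $F$ is slow, take type L and $\kappa=\max_nK^m_n>\delta_1$.
\end{itemize}
These numbers do not depend on $m$. For $E$, apply Proposition \ref{persist} with $H=F$, when (R1) is (\ref{eq}) and (R2) says $S,T\le E$. For $\kappa$, use Proposition \ref{cone} and the reflection. A site where the maximum is attained is \emph{critical}. All costs in $\Gamma_m(F)$ are nonnegative; for type L this uses $W\le K_+$.

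Fix $m$, and let $(m,j)$ be the outermost critical site of this row. Put
\[
\text{R:}\quad\mathcal N=\{(m,n),(m+1,n+1):n\le j\},\qquad
\text{L:}\quad\mathcal N=\{(m,n),(m+1,n):n>j\}.
\]
Define
\begin{equation}\label{remove}
Z(x)=\text{the least cost of a path from $x$ to $\mathcal N$ in $\Gamma_m(F)$}.
\end{equation}
Such paths exist, and the least cost is attained because the costs take finitely many values. By (\ref{eq}) and the choice of $j$, every vertex of $\mathcal N$ has an edge of cost zero into $\mathcal N$; for type L this uses $W=Y_+$. Hence $Z$ solves (\ref{min}). Put $H=F-Z$ on the rows $m$, $m+1$.

\begin{proposition}\label{tail}
In the outer tail $Z$ is a phase $\theta$ of the chosen type and amplitude, so $H$ extends to a solution and $(F,H)$ is a pair. Moreover the following hold, where each of $F$ and $H$ is measured from its own outer vacuum.
\begin{itemize}
\item[R:] Suppose $F^{m-1}_n=F^m_n=0$ for $n>b$, and let $\ell=F^{m-1}_b$. Then $H^m_n=H^{m+1}_n=0$ for $n>b+1$, and $H^m_{b+1}\le(\ell-\delta_2)_+$. If $\ell\le0$, both rows of $H$ vanish for $n>b$.
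\item[L:] Suppose
\begin{equation}\label{edge}
F^m_n=0\ \ (n\le a),\qquad F^{m-1}_n=0\ \ (n<a),\qquad F^{m-1}_a\le0.
\end{equation}
Then $H$ satisfies (\ref{edge}) with $(m+1,a+1)$ in place of $(m,a)$.
\end{itemize}
\end{proposition}
\pf Subtract the outer vacuum of $F$ from both $F$ and $H$. From every vertex starts an infinite tight path that eventually stays in $\mathcal N$. Such a path must leave any region that is bounded on the inner side and contains no tight cycle. In that region, $H$ is therefore obtained by optimizing over paths to the vertices just outside it.

For type R put $u_n=H^m_n+\delta_1n-\Omega m$ and $w_n=H^{m+1}_n+\delta_1n-\Omega(m+1)$, and let $E'=E+\delta_2-\delta_1$. For $n>b$, (R1) and (R2) become
\[
w_{n+1}=\max(w_n,\ u_n-E,\ u_{n-1}-E'),\qquad
u_n=\max(u_{n+1}-\delta_1,\ w_n,\ w_{n-1}-\delta_2).
\]
These equations admit no tight cycle, and their paths exit at $w_{b+1}$, $u_b$ or $w_b$. Hence
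\begin{align*}
u_n=w_n&=w_*:=\max(w_{b+1},\ u_b-E',\ w_b-E-\delta_2)\qquad(n\ge b+2),\\
u_{b+1}&=\max(w_*-\delta_1,\ w_{b+1},\ w_b-\delta_2).
\end{align*}
So the tail of $Z$ is the phase with $C=-w_*$. At $n=b$, (R1) gives $w_{b+1}+\ell\ge\max(w_b,u_b-E)$. Therefore $u_{b+1}-w_*\le(\ell-\delta_2)_+$, and $u_{b+1}=w_{b+1}=w_*$ if $\ell\le0$.

For type L put $u_n=H^m_n-Pn-Qm$ and $w_n=H^{m+1}_n-Pn-Q(m+1)$. For $n\le a$, (L1) and (L2) give
\begin{align*}
w_n&=\max(u_{n+1},\ u_n-Q,\ w_{n-1}-P-\delta_1+F^{m-1}_n),\\
u_n&=\max(w_{n+1},\ u_{n-1}-P,\ w_n-Q-\delta_1).
\end{align*}
The first terms lead along two zigzag paths to the exits $w_{a+1}$ and $u_{a+1}$. Every other term loses at least $Q$, so there is no tight cycle. At $n=a$, (L1) gives $w_{a+1}\ge u_{a+1}-Q$. Hence
\[
w_{a+1}=u_a=w_{a-1}=\cdots,\qquad
w_a=u_{a-1}=w_{a-2}=\cdots=\max(u_{a+1},w_{a+1}-Q).
\]
The two constants belong to the two parities of $n-m$, and they differ by at most $Q$. So the tail of $Z$ is a phase. Since $u_{a+1}$ is at most the second constant, we also obtain (\ref{edge}) for $H$.

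In both cases Propositions \ref{ivp} and \ref{persist} show that $(F,H)$ extends to a pair.\qed

We call the passage from $F$ to $H$ a \emph{removal}.

\begin{proposition}\label{indep}
The removal does not depend on the time at which it is performed. Moreover:
\begin{itemize}
\item[R:] $Z^m_n=0$ at every critical site $(m,n)$, and $\tilde S,\tilde T\le E$ everywhere.
\item[L:] $Z^m_{n+1}=0$ at every critical site $(m,n)$, $H$ is slow, and $\tilde W,\tilde K\le\kappa$ everywhere.
\end{itemize}
\end{proposition}
\pf Let $Z$ be constructed at time $m$, and $Z'$ at another time. Follow edges of $\Gamma_m(F)$ that are tight for $Z'$. Along this path $Z'$ does not increase, so the path cannot escape into the outer tail. If it avoided $\mathcal N$, it would contain a cycle of cost zero. Every cycle has an edge from row $m$ to row $m+1$. Such an edge has cost zero only at a critical site, and then it starts in $\mathcal N$. Thus the path reaches $\mathcal N$, and $Z'\ge0$ gives $Z'\ge Z$ on the rows $m$, $m+1$.

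In particular the phase of $Z'$ is at least that of $Z$. Exchanging the two times shows that the phases are equal. The first equation of (\ref{min}) now carries the inequality from the earlier of the two times to all later rows, by induction on $n$ from the left tail. At the later time both inequalities hold on two rows, so $Z=Z'$ by Proposition \ref{ivp}. The statements about critical sites follow from the definition of $\mathcal N$.

For type R, (R3) and monotonicity give $Z^m_{n+1}\le Z^{m-1}_n\le Z^{m-1}_{n+1}\le Z^{m-1}_{n+2}$. Then (\ref{max}) implies $\tilde S,\tilde T\le E$.

For type L, Proposition \ref{cone} gives $\rho$ with $K^m_n\le\delta_1$ for $n>\rho$ and $m\ge0$. In this range $Z=0$, so $\tilde S\le0$ by (\ref{compare}). The same proposition gives $\tilde S^m_n\le0$ for $n\le a+m$ and $m\ge0$, with some $a$. For large $m$ these ranges cover a row, so $H$ is slow. Now $\tilde W=\tilde Y_+$, and the first equation of (\ref{max}) gives $Z^m_n\le Z^{m-1}_n\le Z^{m-1}_{n-1}$. The second then implies $\tilde W,\tilde K\le\kappa$.\qed

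We can now show that the process stops.

\begin{theorem}\label{finite}
Every localized solution is reduced to a core by finitely many removals of type R, followed by finitely many of type L.
\end{theorem}
\pf Perform the successive removals at the successive times $m,m+1,\dots$.

For type R, let $\lambda$ be the least $n$ with $S^m_n>0$. We claim $j\ge\lambda$. Otherwise $S_{j-1},S_j\le0$, and (\ref{id1}) gives $E=T_j\le S_{j+1}$, contrary to the choice of $j$. Hence $Z^{m+1}_n=0$ for $n\le\lambda+1$. By (\ref{compare}) and Proposition \ref{cone}, $\tilde S^{m+1}_n\le0$ for $n\le\lambda$. Thus $\lambda$ increases by at least one at every step.

The number $b$ of Proposition \ref{tail} can be kept fixed when $\ell\le0$. Otherwise it increases by one, and the new $\ell$ is at most $(\ell-\delta_2)_+$. In an infinite sequence of removals $b$ would therefore stay fixed infinitely often, and $\lambda-b$ would tend to infinity. But $S_n=(S_{n-1})_+-\delta_1$ for $n\ge b+3$, so $\lambda\le b+2$. Hence a slow solution is reached.

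All further solutions are slow by Proposition \ref{indep}. Suppose $K^m_n\le\delta_1$ for $n>\rho$. Then $j\le\rho$, and Proposition \ref{cone} and (\ref{compare}) give $\tilde K^{m+1}_n\le\delta_1$ for $n>\rho$. So one $\rho$ serves at every step, while $a$ in (\ref{edge}) increases by one. Condition (\ref{edge}) implies $W_n=0$ for $n\le a-2$, and hence $K_n=\delta_1-\delta_2$ for $n\le a-3$. A core is reached at the latest when $a-3\ge\rho$.\qed

\section{General Solution}
Let $H$ be obtained from $F$ by a removal with phase $\theta$. By Proposition \ref{indep}, all costs in $\Gamma^*_m(H)$ are nonnegative and the constants solve (\ref{max}). For an integer $k$, consider the sites $(m,n)$ with $n>k$ for type R, and with $n\le k$ for type L. The left sides of (\ref{max}) at these sites form the set
\[
\text{R:}\quad O_k=\{(m-1,n),(m,n+1):n>k\},\qquad
\text{L:}\quad O_k=\{(m-1,n),(m,n):n\le k\}.
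\]
We call $O_k$ \emph{quiet} if these sites are quiet for $H$, except that for type R we allow any value $\tilde T^m_{k+1}\le-\delta_1-\delta_2$. In that case $\theta$ solves (\ref{max}) at these sites. Its maxima are attained by the middle terms for type R and by the last terms for type L. We call the corresponding edges \emph{outward}. They lead into the outer tail without leaving $O_k$.

\subsection{Large Time Behaviour}
\begin{proposition}\label{half}
If $O_k$ is quiet and $z=Z^m_{k+1}$, then $Z=\max(z,\theta)$ on $O_k$.
\end{proposition}
\pf The outward edges give $Z\ge\theta$. Edges of cost zero lead to $(m,k+1)$ and give $Z\ge z$. Conversely, follow tight edges from a vertex of $O_k$. Neither $Z$ nor $Z-\theta$ decreases, because the constants and $\theta$ are solutions. There is no tight cycle in $O_k$, since the edges from row $m$ to row $m-1$ have positive cost. For type L, the edge $(m-1,k)\to(m-1,k+1)$ is not tight, by monotonicity of $Z$. So the path reaches either $(m,k+1)$ or the tail where $Z=\theta$. This gives $Z\le\max(z,\theta)$.\qed

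\begin{proposition}\label{add}
If $H$ has the form (\ref{sum}) for large $m$, then $F=H+\theta_+$ for large $m$.
\end{proposition}
\pf By Proposition \ref{indep} and Section 3.1, no soliton of $H$ moves outwards faster than $\theta_+$. Let $\mathcal T$ be the set of phases of $H$ with the same velocity as $\theta$. If $\mathcal T$ is empty, choose $v$ strictly between the velocity of $\theta$ and all velocities in $H$, including $0$ and $1$. Let $m$ be large. Then only the solitons in $\mathcal T$ contribute at the sites used below.

\emph{Type R.} We choose $k$ such that $O_k$ is quiet and
\begin{equation}\label{kR}
\tilde S^m_k\ge-\delta_1,\qquad Z^{m+1}_{k+1}\ge z:=Z^m_{k+1}.
\end{equation}
If $\mathcal T$ is empty, take $k=\lfloor vm\rfloor$. The last inequality follows from Proposition \ref{half} at time $m+1$, because $\theta^m_{k+1}<0$. Otherwise take the least $k$ with $\eta^{m+1}_{k+1}\ge0$ for all $\eta\in\mathcal T$. These phases are nonnegative at all points entering $\tilde W_k$, and at all points entering (\ref{local}) for $n>k$, except in $\tilde T_{k+1}$. Thus $-\delta_1\le\tilde S_k\le\tilde W_k=0$, and (\ref{id1}) shows that $O_k$ is quiet. Some $\eta\in\mathcal T$ has $\eta^{m+1}_k<0$, so $\tilde S^{m+1}_k=E$. Now (\ref{max}) at $(m+1,k)$ gives the last inequality.

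By Proposition \ref{half} and (\ref{max}) at $(m,k)$, we have $z\ge\theta^{m-1}_{k+1}-\Omega=\theta^m_{k+1}$. Let $i\ge k+1$ be the greatest index with $Z^m_i=z$. Then $Z=\theta$ at $(m,i+1)$ and at $(m-1,i+1)$. By (\ref{kR}) and monotonicity,
\[
S^m_i=-\delta_1+(Z^{m-1}_{i+1}-Z^m_{i+1})+(Z^{m+1}_i-z)\ge-\delta_1+\Omega=E.
\]
So $(m,i)$ is critical for $F$, and $z=0$ by Proposition \ref{indep}. Hence $Z^m_n=0\ge\theta^m_n$ for $n\le k+1$, and $Z=\theta_+$ on the rest of the row.

\emph{Type L.} We choose $k$ such that $O_k$ is quiet and
\begin{equation}\label{kL}
\tilde K^m_{k+1}\ge\delta_1-\delta_2,\qquad Z^{m+1}_{k+2}\ge z:=Z^m_{k+1}.
\end{equation}
If $\mathcal T$ is empty, take $k=\lfloor vm\rfloor$ and apply Proposition \ref{half} to $O_{k+1}$ at time $m+1$. Otherwise take the greatest $k$ with $\eta^{m+1}_{k+2}\ge0$ for all $\eta\in\mathcal T$. Then $O_k$ is quiet, because these phases are nonincreasing in $m$ and $n$. Section 3.1 gives the first inequality and $\tilde K^{m+1}_{k+2}=\kappa$. The second inequality follows from (\ref{max}) at $(m+1,k+2)$.

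By Proposition \ref{half} and (\ref{max}) at $(m,k+1)$, we have $z\ge\theta^{m-1}_k-P-Q=\theta^m_{k+1}$. Let $i\le k$ be the greatest index with $Z^m_i>z$. Then $Z^m_{i+1}=z$, and $Z=\theta$ at $(m,i)$ and at $(m-1,i-1)$. By (\ref{kL}) and monotonicity,
\[
K^m_i=\delta_1-\delta_2+(Z^{m-1}_{i-1}-Z^m_i)+(Z^{m+1}_{i+2}-z)\ge\delta_1-\delta_2+P+Q=\kappa.
\]
Again $z=0$, and $Z=\theta_+$ on the whole row.\qed

\subsection{Solution at Any Time}
\begin{proposition}\label{inverse}
Suppose $H$ has the form (\ref{sum}) for large times. For any $m$ and any quiet $O_k$, the rows $m-1$, $m$ of $F$ are given by
\begin{equation}\label{dress}
F=H+\max(0,\zeta),\qquad
\zeta(x)=\sup_\pi\bigl(\theta(\text{end of }\pi)-\text{cost of }\pi\bigr),
\end{equation}
where $\pi$ runs over the paths in $\Gamma^*_m(H)$ from $x$ to a vertex of $O_k$.
\end{proposition}
\pf Since $Z$ solves (\ref{max}) and $Z\ge\theta$ on $O_k$, we have $\zeta\le Z$. A path ending in $O_k$ can be prolonged by an outward edge without changing its value. Splitting off the first edge therefore shows that $\zeta$ solves (\ref{max}). So does $Z'=\max(0,\zeta)$. We have $0\le Z'\le Z$, and $Z'\ge\theta$ on $O_k$, so $Z'$ has the same tails as $Z$. By Propositions \ref{ivp} and \ref{persist}, $(H+Z',H)$ extends to a pair.

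Consider a late row, with the quiet set chosen in the proof of Proposition \ref{add}. On that set $Z'\ge\theta_+=Z$, by the outward edges. On the rest of the row $Z'\ge0=Z$. The first equation of (\ref{max}) carries $Z'\ge Z$ to all earlier rows, by induction on $n$ from the right tail. Hence $Z'=Z$ on the rows $m-1$, $m$.\qed

Collecting these results, we obtain the main theorem.

\begin{theorem}\label{main}
Let $0<\delta_1<\delta_2$, and let $F$ be any real localized solution of (\ref{eq}). The removals (\ref{remove}) yield finitely many phases $\theta_1,\dots,\theta_N$ of type R and $\theta_{N+1},\dots,\theta_{N+M}$ of type L, together with a core. Let $g(n-m)+h(n)$ be the form of this core for large $m$.
\begin{enumerate}
\item For all sufficiently large $m$ and all $n$,
\[
F^m_n=\sum_{i=1}^{N+M}\max\bigl(0,\theta_i(m,n)\bigr)+g(n-m)+h(n).
\]
This sum satisfies (a) and (b) of Proposition \ref{admissible}. Conversely, every sum (\ref{sum}) satisfying (a) and (b) is the large time form of exactly one localized solution.
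\item At every time, $F$ is recovered from the core at that time and the phases $\theta_i$ by $N+M$ applications of (\ref{dress}).
\item For all sufficiently negative $m$, $F$ again has the form (\ref{sum}). Its solitons have the same types and amplitudes as the $\theta_i$, with multiplicities.
\end{enumerate}
\end{theorem}
\pf Theorem \ref{finite} gives the phases and the core, and Proposition \ref{core} gives $g$ and $h$. Applying Proposition \ref{add} to the removals in reverse order proves the formula. The rest of the first part follows from Propositions \ref{admissible} and \ref{ivp}. The second part follows from Proposition \ref{inverse}; after each application, one step of (\ref{eq}) supplies the row $m+1$ needed for the next graph.

By the first part and the reflection, every localized solution has the form (\ref{sum}) for $m\ll0$. To compare amplitudes, consider one removal and let $m\ll0$. Each row of $H$ has a bounded number of sites that are not quiet, and the quantities (\ref{local}) are bounded. Give an edge $x\to y$ of $\Gamma^*_m(H)$ the reduced cost $d_{xy}+\theta(x)-\theta(y)$. At quiet sites this is nonnegative, and it is zero on outward edges. Elsewhere it is bounded. In (\ref{dress}) it suffices to use paths without repeated vertices, since cycles have nonnegative cost. Hence $\zeta-\theta$ is bounded uniformly in $n$ and $m\ll0$, and so is $F-(H+\theta_+)$.

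For a sum (\ref{sum}) and $v\ne0,1$, the mean slope in $n$ jumps across the ray $n=vm$ by $\delta_1$ or $P$ times the number of solitons of velocity $v$. These numbers are therefore the same for $F$ and for $H+\theta_+$. The core has no solitons for $m\ll0$ by Proposition \ref{core}, and the third part follows by induction.\qed

\subsection{A Single Negative Box}
Let $A>\delta_2$. Take $F^{-1}=0$, and let $F^0_n=0$ for $n\le0$ and $F^0_n=A$ for $n\ge1$. In the variables of \cite{NS}, $X^{-1}=0$ and the only nonempty box is $U^{-1}_0=-A$. Equation (\ref{eq}) gives
\[
F^1_n=0\ \ (n<0),\qquad F^1_0=A-\delta_2,\qquad F^1_1=A,\qquad F^1_n=2A\ \ (n\ge2).
\]
This solution is slow, and $\kappa=K^0_{-1}=K^0_0=A+\delta_1-\delta_2$. Thus $j=-1$, $Q=(A-\delta_2)/2$ and $P=(A+\delta_2)/2$. In the proof of Proposition \ref{tail} take $a=-1$. Then $u_0=0$ and $w_0=Q$, and we find
\[
\theta^m_n=-Pn-Qm-\frac Q2+(-1)^{n-m}\frac Q2,\qquad H^m_n=\min\bigl(-\theta^m_n,\ A(m+1)\bigr).
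\]
Here $H-Am$ depends only on $n-m$, and $H$ is a core. For large $m$, therefore,
\[
F^m_n=\min\bigl((-\theta^m_n)_+,\ A(m+1)\bigr).
\]
The box emits one left-moving soliton with the extreme value $c=Q/2$. The vacua on its two sides differ by a term of period two, so this term cannot be removed by adding a vacuum to $F$.

\section{Concluding Remarks}
Theorem \ref{main} classifies the localized solutions of (\ref{eq}) by their large time forms and constructs them from arbitrary real initial data. The single solitons of \cite{NS} appear in (\ref{sum}) as the terms with $c_i=0$, or as special choices of $g$ and $h$ when their velocity is $1$ or $0$. Periodic phases and the two general waves are the only further ingredients needed. The map from the incoming to the outgoing data $C_i$, $c_i$, $g$, $h$ is determined by our construction, but we have not found a closed formula for it.

\appendix
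\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Consistency on a Cube}
Let subscripts denote unit shifts on $\mathbb Z^3$. Consider the equation
\begin{equation}\label{cube}
\tau\tau_{123}=\tau_1\tau_{23}+\tau_2\tau_{13}+\tau_3\tau_{12}
\end{equation}
and the face relations
\begin{equation}\label{faces}
\begin{aligned}
\sigma_{13}\tau&=\sigma_1\tau_3+\sigma\tau_{13}+\sigma_3\tau_1,\\
\sigma\tau_{12}&=\sigma_{12}\tau+\sigma_1\tau_2+\sigma_2\tau_1,\\
\sigma_3\tau_2&=\sigma\tau_{23}+\sigma_2\tau_3+\sigma_{23}\tau.
\end{aligned}
\end{equation}
Their ultradiscrete forms are obtained by replacing $(+,\times)$ with $(\max,+)$. The next statement is a form of the known four-dimensional consistency of (\ref{cube}); see \cite{HS}. We include a proof for this choice of signs.

\begin{proposition}\label{consistency}
If positive functions $\tau$ and $\sigma$ on a cube both satisfy (\ref{cube}), and (\ref{faces}) holds, then the translates of (\ref{faces}) to the three opposite faces hold. The same is true of the ultradiscrete forms for real functions.
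\end{proposition}
\pf Put $A_{ij}=\sigma\tau_{ij}$, $B_{ij}=\tau\sigma_{ij}$ and $x_{ij}=\sigma_i\tau_j$. Then (\ref{faces}) reads
\[
B_{13}-A_{13}=x_{13}+x_{31},\qquad A_{12}-B_{12}=x_{12}+x_{21},\qquad A_{23}+B_{23}=x_{32}-x_{23}.
\]
For each translated relation, multiply the difference of its two sides by $\sigma\tau$, and eliminate $\tau_{123}$ and $\sigma_{123}$ by (\ref{cube}). Using the first two relations above, the results are
\begin{align*}
&(A_{12}-x_{12})(x_{32}-x_{23}-A_{23}-B_{23})+x_{22}(B_{13}-A_{13})-x_{32}x_{21}-x_{23}x_{12},\\
&(A_{13}+x_{13})(x_{32}-x_{23}-A_{23}-B_{23})+x_{33}(A_{12}-B_{12})-x_{32}x_{13}-x_{23}x_{31},\\
&(A_{13}+x_{31})(A_{12}-B_{12}-x_{12}-x_{21})-x_{11}(A_{23}+B_{23})+x_{12}x_{31}-x_{21}x_{13}.
\end{align*}
All three vanish, since $x_{ij}x_{kl}=x_{il}x_{kj}$.

Now let $\mathcal F$, $\mathcal G$ satisfy the ultradiscrete hypotheses. Put $\tau=e^{\mathcal F/\varepsilon}$ at the seven vertices other than $123$, and $\sigma=e^{\mathcal G/\varepsilon}$ at the vertices $1$, $2$, $12$, $23$. Determine $\sigma$, $\sigma_3$, $\sigma_{13}$ in this order from (\ref{faces}), and then $\tau_{123}$, $\sigma_{123}$ from (\ref{cube}). No subtraction occurs, so $\varepsilon\log\tau\to\mathcal F$ and $\varepsilon\log\sigma\to\mathcal G$ at all vertices as $\varepsilon\to+0$. The limits of the translated relations are the required ones.\qed

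\end{document}
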